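\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\SOFT}{\mathrm{SOFT}}
\newcommand{\MSA}{\mathrm{MSA}}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Single Threshold Is Optimal for Residual Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the residual prophet inequality problem, the $k$ largest of $n$ independent nonnegative values are deleted, and a gambler selects one of the others online. Correa, Perez-Salazar, Pizarro and Ziliotto proved that the optimal competitive ratio is $1/(k+2)$ if the gambler is told which variable produced each value. Without this information they obtained $1/(2k+2)$, and they asked whether a threshold strategy can reach $1/(k+2)$. We prove that it can. For every $k$ and arbitrary distributions, one deterministic threshold attains $1/(k+2)$, even if an adversary who sees all the values chooses the deletions and the arrival order. This determines the optimal ratio in the model without identities.

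We then consider a gambler who has no identities and only one sample from each distribution. For every $k\ge1$ the ratio $1/(k+2)$ is now impossible, and the optimal ratio of a single threshold is exactly $1/(2k+2)$. Nevertheless, a randomized acceptance rule attains $1/(k+\ln k+O(1))$, which is asymptotically optimal.
\end{abstract}

\section{Introduction}

A prophet inequality compares a gambler, who inspects independent nonnegative values $X_1,\dots,X_n$ one at a time and may keep only the current one, with a prophet who takes the largest. The gambler can secure half of the prophet's expected reward, and in general no more \citep{KS77}. \citet{SC84} showed that a single threshold suffices. Such a rule is a posted price that is the same for all buyers, and its guarantee does not depend on their order.

\citet{CPPZ25} proposed the \emph{residual prophet inequality} problem ($k$-RPI) to describe markets in which the best candidates are gone before the selection begins. Write $X_{(1)}\ge\dots\ge X_{(n)}$ for the order statistics. The $k$ largest values are deleted, the others are shown to the gambler, and the benchmark is $\EE(X_{(k+1)})$. The problem has two versions.

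\begin{description}
\item[Full information (FI)] Each surviving value is shown together with its index.
\item[No information (NI)] The surviving values are shown without their indices.
\end{description}

Their main theorem gives the competitive ratio $1/(k+2)$ in the FI model, and they prove that no algorithm does better. Their algorithm uses the indices to skip certain values that exceed its threshold. For the NI model, and for single thresholds in either model, their guarantee is $1/(2k+2)$. Whether a threshold strategy can attain $1/(k+2)$ is the first open question of their paper. To our knowledge, these bounds have not been improved since.

The usual thresholds, such as $\EE(X_{(k+1)})/2$, can be arbitrarily bad here. We instead give each threshold the score
\[
\frac{\text{expected sum of the surviving values that pass the threshold}}
{1+\text{expected number of values, deleted or not, that pass the threshold}}
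\]
and choose a threshold of maximum score.

\begin{example}
Take the instance of \citet[Example 1]{CPPZ25}: $k=1$, $X_1=1$, and each of $X_2,X_3$ equals $\varepsilon^{-2}$ with probability $\varepsilon$ and $0$ otherwise. Then $\EE(X_{(2)})=1+O(\varepsilon)$, while the threshold $\EE(X_{(2)})/2$ earns only $O(\varepsilon)$. As $\varepsilon\to0$, the rules ``at least $0$'', ``at least $1$'' and ``more than $1$'' have scores tending to $1/4$, $1/2$ and $1$. The last rule is chosen, and it earns $1$.
\end{example}

\subsection{Results and technical contributions}

\paragraph{Main result [Optimal ratio with one threshold]}
A threshold of maximum score earns at least $\EE(X_{(k+1)})/(k+2)$ (Theorem~\ref{thm:main}). It needs no identities and no randomization, even when the distributions have atoms. The guarantee holds if an adversary sees all the values, deletes any $k$ of them and orders the rest. In view of the upper bound of \citet{CPPZ25}, the FI and NI models therefore have the same optimal ratio.

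The main step is to show that a threshold of maximum score earns at least its score. We lower the threshold one atom at a time and argue by induction. The induction carries one inequality for each subset of the variables, restricted to the event that this subset has already passed the threshold.

\paragraph{Tightness [Limits of a single sample]}
Our threshold is computed from the distributions, whereas the algorithms of \citet{CPPZ25} need just one sample from each. One would like a single-sample NI algorithm with ratio $1/(k+2)$. We prove that none exists: for every $k\ge1$, the ratio of such an algorithm is at most $1/(k+2+\frac17)$ (Theorem~\ref{thm:hard}). If the algorithm must also use a single threshold, its ratio is at most $1/(2k+2)$ (Theorem~\ref{thm:hardthr}). This last bound was previously known for one particular algorithm \citep[Proposition 4]{CPPZ25}.

\paragraph{Additional results [One sample, random deletions]}
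Most of the factor two can still be recovered from one sample. We give a single-sample NI algorithm with ratio $1/(k+H_{k+2}+\frac72)$, where $H_m=1+\frac12+\dots+\frac1m$ (Theorem~\ref{thm:sample}). This beats $1/(2k+2)$ for all $k\ge4$ and is asymptotically optimal. We also extend the main result to randomly deleted ranks (Theorem~\ref{thm:random}). Table~\ref{tab:summary} collects the bounds for $k$-RPI.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
 & Known distributions & One sample per distribution\\
\midrule
FI, any algorithm & $\frac1{k+2}$ & $\frac1{k+2}$\\
NI, any algorithm & $\frac1{k+2}$ (Theorem~\ref{thm:main}) & in $\big[\frac1{k+H_{k+2}+7/2},\frac1{k+15/7}\big]$ (Theorems~\ref{thm:sample}, \ref{thm:hard})\\
Single threshold & $\frac1{k+2}$ (Theorem~\ref{thm:main}) & $\frac1{2k+2}$ (Theorem~\ref{thm:hardthr})\\
\bottomrule
\end{tabular}
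\caption{Optimal competitive ratios for $k\ge1$. The first row, the upper bound $1/(k+2)$ and the lower bound $1/(2k+2)$ are due to \citet{CPPZ25}.}
\label{tab:summary}
\end{table}

\subsection{Related Literature}

The closest work is \citet{CPPZ25}. We use two of its results, and only to conclude that our bounds are tight. Its Theorem~3 states that for every $\beta>0$ there is an instance with $2k+2$ variables on which no algorithm, in either model, has ratio above $1/(k+2)+\beta$. Its Proposition~3 states that a threshold drawn uniformly from the $k+1$ largest samples has ratio $1/(2k+2)$.

For $k=0$, our maximum score is the solution of $\rho=\sum_i\EE(X_i-\rho)^+$, a threshold that goes back to \citet{SC84}. Our comparison of the score with the prophet is a residual version of the ex ante relaxation \citep{CHMS10,Alaei14}. \citet{CFJ26} also follow the reward as the threshold moves. They derive a differential equation for $k=0$ after replacing the instance by infinitesimal Bernoulli variables with the same maximum. That replacement changes the other order statistics, so we work with the original variables.

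Our single-sample analysis starts from the deferred decisions argument of \citet{RWW20}, as does that of \citet{CPPZ25}. Tuning acceptance probabilities so that all candidates have the same chance of selection is in the spirit of the magician of \citet{Alaei14}. The use of Ramsey's theorem to make a stopping rule depend only on comparisons is taken from \citet{CDFS19}.

Algorithms that ignore identities were studied, without deletions, by \citet{EFT24}. \citet{EFK21} consider thresholds for a gambler whose competitors act online and hence cannot always take the largest values.

\section{Model}

An instance of $k$-RPI consists of independent nonnegative random variables $X_1,\dots,X_n$, where $0\le k\le n-1$ and $\EE(X_{(k+1)})<\infty$. The $k$ largest values are deleted, with ties broken at random. The remaining values, called \emph{survivors}, arrive in the order of their indices. We write $\ALG$ for the value accepted by an algorithm, with $\ALG=0$ if it accepts nothing. The algorithm has \emph{competitive ratio} $\gamma$ if $\EE(\ALG)\ge\gamma\,\EE(X_{(k+1)})$ on every instance.

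A \emph{threshold set} is a set $A=[\tau,\infty)$ or $A=(\tau,\infty)$ with $0\le\tau<\infty$. The algorithm $\ALG_A$ accepts the first survivor that belongs to $A$.

A \emph{single-sample algorithm} knows $n$ and $k$ but not the distributions. It receives beforehand an independent copy $Y=(Y_1,\dots,Y_n)$ of $X=(X_1,\dots,X_n)$, with the indices, and it may randomize. It is a \emph{single-threshold} algorithm if it draws $\tau\in[0,\infty]$ from a law depending only on $Y$, rejects all values smaller than $\tau$, and accepts as soon as it sees a value larger than $\tau$. Values equal to $\tau$ may be treated in any way.

\section{Lower bounds on competitive ratio}\label{sec:lower}

This section contains our two algorithms for the NI model.

\begin{theorem}\label{thm:main}
For every instance of $k$-RPI there is a threshold set $A$ such that
\[
\EE(\ALG_A)\ge\frac{1}{k+2}\,\EE(X_{(k+1)}).
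\]
The same set has this guarantee when the $k$ deleted variables and the arrival order are arbitrary functions of $X$.
\end{theorem}

\begin{theorem}\label{thm:sample}
In the NI model, there is a single-sample algorithm for $k$-RPI with competitive ratio $1/(k+H_{k+2}+\frac72)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\varphi(m)=\one\{m\ge k+1\}$. For a threshold set $A$, let $N_A=|\{i:X_i\in A\}|$ and define
\[
\Lambda(A)=\EE(N_A),\qquad
\Psi(A)=\EE\Big(\sum_{m=1}^{N_A}\varphi(m)X_{(m)}\Big),\qquad
W(A)=\EE\big(\varphi(N_A)X_{(N_A)}\big),
\]
where $\varphi(0)X_{(0)}=0$. The score of $A$ is $\Psi(A)/(1+\Lambda(A))$, and we put
\[
\rho=\sup_A\frac{\Psi(A)}{1+\Lambda(A)}.
\]
The integrands of $\Psi$ and $W$ are bounded by the integrable variable $\sum_{m=1}^n\varphi(m)X_{(m)}$. Thus $\rho$ is finite, and dominated convergence applies to $\Lambda$, $\Psi$ and $W$.

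The theorem follows from two propositions, which we prove afterwards.

\begin{proposition}\label{prop:prophet}
The supremum defining $\rho$ is attained, and $\EE(X_{(k+1)})\le(k+2)\rho$.
\end{proposition}

\begin{proposition}\label{prop:gambler}
Every threshold set $A$ satisfies $W(A)\ge\Psi(A)-\rho\Lambda(A)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ have score $\rho$. If $N_A\ge k+1$, then some value in $A$ survives, whichever $k$ values are deleted. In any order, $\ALG_A$ then accepts a value in $A$, and every such value is at least $X_{(N_A)}$. Hence
\[
\EE(\ALG_A)\ge W(A)\ge\Psi(A)-\rho\Lambda(A)=\rho\ge\frac{\EE(X_{(k+1)})}{k+2}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:prophet}}

If $\rho=0$, every set attains the supremum. Otherwise, take sets $A_j$ with endpoints $\tau_j$ whose scores tend to $\rho$. The sequence $(\tau_j)$ is bounded, because $\Psi([\tau,\infty))\to0$ as $\tau\to\infty$. Along a subsequence, either $A_j$ is a constant set $A$, or $\tau_j$ is strictly monotone with a limit $\tau$. Put $A=[\tau,\infty)$ if $\tau_j$ increases and $A=(\tau,\infty)$ if it decreases. For each realization, $N_{A_j}=N_A$ for all large $j$. By dominated convergence, $A$ has score $\rho$.

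Next, every threshold set $A$ with endpoint $\tau$ satisfies
\begin{equation}\label{eq:pointwise}
\sum_{m=k+1}^{N_A}X_{(m)}\ \ge\ X_{(k+1)}+\tau\,(N_A-k-1).
\end{equation}
Indeed, if $N_A\ge k+1$, then each term after the first is at least $\tau$. If $N_A\le k$, then the sum is empty and $X_{(k+1)}\le\tau$, so the right side is at most $0$. Taking expectations shows that
\begin{equation}\label{eq:affine}
\EE(X_{(k+1)})+\tau(\lambda-k-1)\le\rho\,(1+\lambda)
\end{equation}
for $\lambda=\Lambda((\tau,\infty))$ and for $\lambda=\Lambda([\tau,\infty))$. Both sides are affine in $\lambda$, so \eqref{eq:affine} holds for every $\lambda$ between these two numbers.

Choose $\tau=\inf\{x\ge0:\Lambda((x,\infty))\le k+1\}$. Right continuity gives $\Lambda((\tau,\infty))\le k+1$. We also have $\Lambda([\tau,\infty))\ge k+1$. For $\tau>0$ this follows by letting $x\uparrow\tau$, and for $\tau=0$ it says that $n\ge k+1$. We may therefore take $\lambda=k+1$ in \eqref{eq:affine}, which proves the proposition. \qed

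\subsubsection{Proof of Proposition~\ref{prop:gambler}}

We begin with finite supports. The only properties of $\varphi$ used here are that it is nondecreasing and that $\varphi(0)=0$.

\begin{lemma}\label{lem:finite}
Suppose that every $X_i$ has finite support. Let $c\ge0$ be such that $\Psi([v,\infty))\le c\,(1+\Lambda([v,\infty)))$ for every $v$ in the union of the supports. Then $W(A)\ge\Psi(A)-c\Lambda(A)$ for every $A=[\tau,\infty)$.
\end{lemma}

\begin{proof}
List the pairs $(i,v)$ with $\PP(X_i=v)>0$ as $(i_1,v_1),(i_2,v_2),\dots$, in nonincreasing order of $v$. The pairs that share a value $v$ form a \emph{run}. Within a run, list them in nonincreasing order of $\PP(X_i>v)$.

Let $T_i$ be the position of $(i,X_i)$ in this list. The variables $T_1,\dots,T_n$ are independent and take distinct values. Define
\[
S_t=\{i:T_i\le t\},\qquad S'_t=S_{t-1}\cup\{i_t\},\qquad R_t=\varphi(|S_t|)\min_{i\in S_t}X_i,
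\]
with $R_t=0$ if $S_t$ is empty. Note that $S'_t$ does not depend on $X_{i_t}$. Finally, let
\[
Z_t=\EE\Big(\sum_{m=1}^{|S_t|}\big(\varphi(m)X_{(m)}-c\big)\Big)-c .
\]
The sum gains a term at step $t$ exactly when $X_{i_t}=v_t$, and that term is $v_t\varphi(|S'_t|)-c$. Hence $Z_0=-c$ and
\begin{equation}\label{eq:increment}
Z_t-Z_{t-1}=\delta_ta_t,\qquad\text{where }\ \delta_t=\PP(X_{i_t}=v_t),\quad a_t=v_t\,\EE\varphi(|S'_t|)-c .
\end{equation}
If $A=[\tau,\infty)$ and $t$ is the number of pairs with value in $A$, then $S_t=\{i:X_i\in A\}$, so
\begin{equation}\label{eq:ends}
Z_t=\Psi(A)-c\Lambda(A)-c,\qquad \EE(R_t)=W(A).
\end{equation}

\medskip\noindent\textbf{Step 1.} $Z_t\le0$ for all $t$.

This holds at $t=0$. It also holds at the end of each run, by \eqref{eq:ends} and the hypothesis. Consider two consecutive pairs $(i,v)$ and $(j,v)$ of one run, at positions $t$ and $t+1$. The set $U=S_t\setminus\{i,j\}$ is independent of $(X_i,X_j)$, and
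\[
|S'_t|=|U|+1+\one\{X_j>v\},\qquad |S'_{t+1}|=|U|+1+\one\{X_i\ge v\}.
\]
Our ordering gives $\PP(X_i\ge v)\ge\PP(X_i>v)\ge\PP(X_j>v)$, and hence $a_{t+1}\ge a_t$. By \eqref{eq:increment}, all negative increments of $Z$ in a run precede all positive ones. So inside a run, $Z$ is at most the larger of its values just before the run and at the end of the run. Both are at most $0$.

\medskip\noindent\textbf{Step 2.} For all $t$ and all $J\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq:invariant}
I_t(J):=\EE\big((R_t-c)\,\one\{J\subseteq S_t\}\big)\ \ge\ Z_t .
\end{equation}

We use induction on $t$. At $t=0$ we have $I_0(\emptyset)=-c=Z_0$, and $I_0(J)=0\ge Z_0$ for $J\ne\emptyset$. Let $t\ge1$, fix $J$, and write $i=i_t$, $v=v_t$. The set $S_t\cup J$ depends only on the variables outside $J$. We distinguish two cases according to the sign of
\[
\theta=v\,\EE\varphi(|S_t\cup J|)-c .
\]

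\noindent\textbf{Case 1:} $\theta\ge0$. On the event $\{J\subseteq S_t\}$ we have $R_t\ge v\varphi(|S_t|)=v\varphi(|S_t\cup J|)$. This event depends only on the variables in $J$. By independence and Step~1,
\[
I_t(J)\ge\theta\,\PP(J\subseteq S_t)\ge0\ge Z_t .
\]

\noindent\textbf{Case 2:} $\theta<0$. We split $I_t(J)$ into the contributions of $\{T_i\ne t\}$ and $\{T_i=t\}$.

On $\{T_i\neq t\}$ nothing changes at step $t$, so the integrand equals $\Gamma=(R_{t-1}-c)\one\{J\subseteq S_{t-1}\}$. On $\{T_i\ge t\}$, the variable $\Gamma$ coincides with a function of $(X_j)_{j\ne i}$. Put $\mu=\delta_t/\PP(T_i\ge t)\in(0,1]$. Then
\[
\EE(\Gamma\one\{T_i=t\})=\mu\,\EE(\Gamma\one\{T_i\ge t\})=\mu\big(I_{t-1}(J)-I_{t-1}(J\cup\{i\})\big).
\]
Subtracting this from $\EE(\Gamma)=I_{t-1}(J)$ and using the induction hypothesis, we get
\begin{equation}\label{eq:first}
\EE(\Gamma\one\{T_i\ne t\})=(1-\mu)I_{t-1}(J)+\mu I_{t-1}(J\cup\{i\})\ge Z_{t-1}.
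\end{equation}

On $\{T_i=t\}$ we have $S_t=S'_t$ and $R_t=v\varphi(|S'_t|)$. Since $S'_t$ is independent of $T_i$, this event contributes
\begin{equation}\label{eq:second}
\delta_t\,\EE\big((v\varphi(|S'_t|)-c)\one\{J\subseteq S'_t\}\big)
=\delta_ta_t-\delta_t\,\EE\big((v\varphi(|S'_t|)-c)\one\{J\not\subseteq S'_t\}\big).
\end{equation}
If $J\not\subseteq S'_t$, then $J$ has an element outside $S_{t-1}$, and so
\[
|S'_t|\le|S_{t-1}|+1\le|S_{t-1}\cup J|\le|S_t\cup J| .
\]
The event $\{J\not\subseteq S'_t\}$ depends only on the variables in $J$. The last expectation in \eqref{eq:second} is therefore at most $\theta\,\PP(J\not\subseteq S'_t)\le0$. Adding \eqref{eq:first} and \eqref{eq:second} gives $I_t(J)\ge Z_{t-1}+\delta_ta_t=Z_t$, which completes the induction.

\medskip
The lemma now follows from \eqref{eq:ends} and \eqref{eq:invariant} with $J=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gambler}]
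First let $A=[\tau,\infty)$. For an integer $h\ge1$, round each $X_i$ down to the finite grid $\{\tau\}\cup\{j2^{-h}:j=0,\dots,h2^h\}$. Denote by $\Lambda^h,\Psi^h,W^h$ the quantities of the rounded instance. If $v$ is a grid point, rounding does not change which variables are at least $v$. Thus, on the set $[v,\infty)$, we have $\Lambda^h=\Lambda$, $\Psi^h\le\Psi$ and $W^h\le W$. In particular, the rounded instance satisfies the hypothesis of Lemma~\ref{lem:finite} with $c=\rho$, and
\[
W(A)\ge W^h(A)\ge\Psi^h(A)-\rho\Lambda(A).
\]
The rounded values increase to the original ones as $h\to\infty$, so $\Psi^h(A)\to\Psi(A)$.

For $A=(\tau,\infty)$, apply this result to $[\tau+1/j,\infty)$ and let $j\to\infty$, using dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sample}}

To break ties, give each of $X_1,\dots,X_n,Y_1,\dots,Y_n$ an independent uniform label in $[0,1]$. We call the labelled $X_i$ \emph{real entries} and the labelled $Y_i$ \emph{sample entries}. Entries are compared by value first and by label second, and the words ``above'' and ``below'' refer to this order. The labels are independent of the deletions, so the gambler can draw them on arrival. The \emph{rank} of a real entry is the number of sample entries above it.

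Define an increasing sequence by
\begin{equation}\label{eq:b}
b_0=2,\qquad b_{j+1}=\frac{b_j^2}{b_j-1}=b_j+1+\frac1{b_j-1}.
\end{equation}
It satisfies $1-1/b_j=b_j/b_{j+1}$.

\begin{definition}
The algorithm $\SOFT$ marks each survivor of rank $j\le k$ independently with probability $1/b_j$, marks no other survivor, and accepts the first marked one. The algorithm $\MSA_{k+1}$ of \citet{CPPZ25} accepts the first survivor of rank at most $k$.
\end{definition}

Let $x^*$ be the $(k+1)$-th highest real entry, whose value is $X_{(k+1)}$, and let $r$ be its rank. The two algorithms cover complementary ranges of $r$.

\begin{proposition}\label{prop:msa}
$\EE(\MSA_{k+1})\ge\EE(X_{(k+1)}\one\{r\ge k+1\})$.
\end{proposition}

\begin{proposition}\label{prop:soft}
$b_{k+1}\,\EE(\SOFT)\ge\EE(X_{(k+1)}\one\{r\le k\})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Run $\MSA_{k+1}$ with probability $1/(b_{k+1}+1)$ and $\SOFT$ otherwise. By the two propositions, the expected reward is at least $\EE(X_{(k+1)})/(b_{k+1}+1)$. From \eqref{eq:b} we get $b_1=4$ and $b_j\ge j+3$ for $j\ge1$. Hence
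\[
b_{k+1}+1=k+5+\sum_{j=1}^k\frac1{b_j-1}\le k+5+\sum_{j=1}^k\frac1{j+2}=k+H_{k+2}+\frac72 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:msa}}

Let $y^*$ be the $(k+1)$-th highest sample entry. If $x^*$ is above $y^*$, then at least $k+1$ real entries are above $y^*$. One of them survives, so $\MSA_{k+1}\ge Y_{(k+1)}$. Exchanging the real and sample entries preserves their joint law. Therefore
\[
\EE(\MSA_{k+1})\ge\EE\big(Y_{(k+1)}\one\{x^*\text{ is above }y^*\}\big)=\EE\big(X_{(k+1)}\one\{y^*\text{ is above }x^*\}\big).
\]
The last event is $\{r\ge k+1\}$. \qed

\subsubsection{Proof of Proposition~\ref{prop:soft}}

For each $i$, consider the unordered pair formed by the entries $X_i$ and $Y_i$. Given these $n$ pairs, the real member of each is determined by an independent fair coin. Let $\mathcal F$ be the $\sigma$-field generated by the pairs and by the position $\ell$ of $x^*$ in the decreasing list of all $2n$ entries. Both $X_{(k+1)}$ and $r=\ell-k-1$ are $\mathcal F$-measurable.

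\begin{lemma}\label{lem:count}
Let $n_j$ be the number of real entries that are below $x^*$ and have rank at most $j$. On the event $\{r\le j\le k\}$, we have $\EE(n_j\mid\mathcal F)\le j-r+1$.
\end{lemma}

\begin{proof}
We first describe the conditional law of the entries below $x^*$. The partner of $x^*$ is a sample entry. Among the other pairs, suppose that $a$ lie entirely above $x^*$ and that $s$ are \emph{split}, with one member above $x^*$ and one below. On these other pairs, the conditioning imposes only that exactly $k-a$ split pairs have a real upper member. The remaining $q=s-(k-a)$ split pairs have a real lower member, and they form a uniformly random $q$-subset of the split pairs. Counting sample entries above $x^*$ gives $a+q\le r\le k$. Thus $q\le k-a=s-q$, that is, $2q\le s$.

We can therefore generate this subset in two stages. First choose uniformly $q$ disjoint couples among the $s$ lower members. Then toss a fair coin in each couple to select its real member. By symmetry, the result is a uniform $q$-subset. Condition also on these couples, and count the pairs lying entirely below $x^*$ as further couples. Now every real entry below $x^*$ belongs to a couple, and the coins of the couples are independent and fair.

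Let $x_e$ and $y_e$ be the real and sample members of couple $e$, and let $m=j-r+1$. If $x_e$ has rank at most $j$, then fewer than $m$ of the entries $y_f$ with $f\ne e$ are above $x_e$. Reversing the coin of $e$ preserves the law and does not affect these $y_f$. So the probability of this event equals the probability that fewer than $m$ of them are above $y_e$. In every outcome, at most $m$ couples $e$ have the latter property. Summing over $e$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
For the analysis, mark all $n$ real entries in advance with the probabilities used by $\SOFT$. Put $u_j=\ln(b_{j+1}/b_j)=-\ln(1-1/b_j)$ for $j\le k$, and $u_{k+1}=0$. This sequence is decreasing.

Fix the entries and the deletions, and suppose that $r\le k$. The probability that no real entry below $x^*$ is marked is $e^{-L}$, where
\[
L=\sum_{j=r}^{k}(u_j-u_{j+1})\,n_j .
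\]
The highest survivor is $x^*$ or lies above it. Its rank is at most $r$, so it is marked with probability at least $1/b_r$, independently of the marks below $x^*$. When it is marked and no real entry below $x^*$ is, we have $\SOFT\ge X_{(k+1)}$ in any arrival order. Consequently,
\[
\EE(\SOFT)\ge\EE\big(X_{(k+1)}\one\{r\le k\}\,b_r^{-1}e^{-L}\big).
\]
On $\{r\le k\}$, Lemma~\ref{lem:count} gives
\[
\EE(L\mid\mathcal F)\le\sum_{j=r}^k(u_j-u_{j+1})(j-r+1)=\sum_{j=r}^ku_j=\ln\frac{b_{k+1}}{b_r}.
\]
By Jensen's inequality, $\EE(e^{-L}\mid\mathcal F)\ge b_r/b_{k+1}$ on this event, and the proposition follows.
\end{proof}

\section{Upper bounds on competitive ratio}\label{sec:upper}

We now show that one sample cannot replace the distributions in Theorem~\ref{thm:main}. Both bounds hold with the fixed arrival order of the model.

\begin{theorem}\label{thm:hard}
Let $k\ge1$. In the NI model, no single-sample algorithm has competitive ratio larger than $1/(k+2+\frac17)$, even for $n=2k+4$.
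\end{theorem}

\begin{theorem}\label{thm:hardthr}
No single-sample single-threshold algorithm has competitive ratio larger than $1/(2k+2)$, even for $n=2k+2$.
\end{theorem}

Both proofs use instances in which almost all of the benchmark comes from an event that the sample is unlikely to reveal. Fix $\varepsilon\in(0,1/2)$ and let $M=\varepsilon^{-(k+2)}$.

\begin{definition}
Consider an instance with finite supports contained in $\{0,1,M,M^2,\dots\}$, in which at most $k+1$ variables are designated as \emph{rare}. A rare variable takes a prescribed positive value with probability $\varepsilon$ and is $0$ otherwise. Let $Q$ be the event that all rare variables are positive, and let $G$ be the event that all their samples are $0$. The instance is a \emph{test with target} $x>0$ if $X_{(k+1)}=x$ on $Q$ and $X_{(k+1)}<x$ outside $Q$.
\end{definition}

\begin{lemma}\label{lem:test}
If a single-sample algorithm has competitive ratio $\gamma$, then in every test with target $x$,
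\[
\PP(\ALG=x\mid Q\cap G)\ge g:=\gamma-(k+2)\varepsilon .
\]
\end{lemma}

\begin{proof}
The algorithm earns either $x$, which is possible only on $Q$, or at most $x/M$. Thus
\[
\gamma x\,\PP(Q)\le\EE(\ALG)\le x\,\PP(Q)\,\PP(\ALG=x\mid Q)+x/M .
\]
Since $\PP(Q)\ge\varepsilon^{k+1}$, we obtain $\PP(\ALG=x\mid Q)\ge\gamma-\varepsilon$. The event $G$ is independent of $Q$ and fails with probability at most $(k+1)\varepsilon$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $d_j=M^j$ for $0\le j\le k$, and write $\dd=(d_0,\dots,d_k)$. Let $u=M^{k+1}$, $v=M^{k+2}$ and $h=M^{k+3}$. All our instances have the form
\[
d_0,\dots,d_k,\ B_1,B_2,B_3,\ E_1,\dots,E_k .
\]
The first $k+1$ variables are deterministic, $B_2$ takes values in $\{0,u,v\}$, and each other variable is either rare or identically $0$. On $G$, the sample is thus determined by its entry $\beta\in\{0,u,v\}$ for $B_2$.

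Fix an NI algorithm with ratio $\gamma$. For a sequence $z$ of values, let $p_\beta(z)$ be the probability that the algorithm stops exactly at the last term of $z$, when it is given this sample and the survivors begin with $z$. This number does not depend on the instance. Along the prefixes of any one sequence, these probabilities sum to at most $1$.

We use the instances below. In each row, exactly $k+1$ variables can reach the target, and they include all the rare ones. On $Q$ they all reach it, and the smallest of them equals it. So each row is a test, and on $Q$ exactly one survivor equals the target. The last column lists the survivors on $Q$, up to that one.

\begin{center}\small
\begin{tabular}{cllcl}
\toprule
Row & $B_2$ & Rare variables and their values & Target & Survivors\\
\midrule
1 & $0$ & $E_1,\dots,E_j=h$ \quad$(0\le j\le k)$ & $d_j$ & $d_0,\dots,d_j$\\
2 & constant $u$ or $v$ & $E_1,\dots,E_{j-1}=h$ \quad$(1\le j\le k)$ & $d_j$ & $d_0,\dots,d_j$\\
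3 & $0$ & $B_1=u$; \ $E_1,\dots,E_k=h$ & $u$ & $\dd,u$\\
4 & $u$ & $B_1=h$; \ $E_1,\dots,E_{k-1}=h$ & $u$ & $\dd,u$\\
5 & constant $u$ or $v$ & $E_1,\dots,E_k=h$ & $B_2$ & $\dd,0,B_2$\\
6 & $v$ & $B_3=u$; \ $E_1,\dots,E_{k-1}=h$ & $u$ & $\dd,0,u$\\
7 & uniform on $\{u,v\}$ & $B_3=h$; \ $E_1,\dots,E_k=h$ & $h$ & $\dd,0,B_2,h$\\
8 & uniform on $\{0,u\}$ & $B_1=h$; \ $B_3=v$; \ $E_1,\dots,E_{k-1}=h$ & $v$ & $\dd,B_2,v$\\
\bottomrule
\end{tabular}
\end{center}

Put $\Delta=1-(k+2)g$ and apply Lemma~\ref{lem:test} to each row. By rows 1 and 2, the probability of rejecting all of $\dd$ is at most
\begin{equation}\label{eq:budget}
1-(k+1)g=g+\Delta\quad\text{if }\beta=0,\qquad 1-kg=2g+\Delta\quad\text{if }\beta\in\{u,v\}.
\end{equation}
By rows 3 to 6,
\begin{equation}\label{eq:forced}
p_0(\dd,u),\quad p_u(\dd,u),\quad p_u(\dd,0,u),\quad p_v(\dd,0,v),\quad p_v(\dd,0,u)\quad\text{are all at least }g.
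\end{equation}
In row 7, the sample and the realization of $B_2$ are independent and uniform, even given $Q\cap G$. Using \eqref{eq:budget} and \eqref{eq:forced},
\[
4g\le\sum_{\beta,w\in\{u,v\}}p_\beta(\dd,0,w,h)
\le\sum_{\beta,w\in\{u,v\}}\big(2g+\Delta-p_\beta(\dd,0,w)\big)
\le5g+4\Delta-p_u(\dd,0,v).
\]
Hence $p_u(\dd,0,v)\le g+4\Delta$. From \eqref{eq:budget} and \eqref{eq:forced} we also get
\[
p_0(\dd,0,v)\le g+\Delta,\qquad p_0(\dd,u,v)\le\Delta,\qquad p_u(\dd,u,v)\le g+\Delta .
\]
Row 8 now gives
\[
4g\le\sum_{\beta,w\in\{0,u\}}p_\beta(\dd,w,v)\le3g+7\Delta .
\]
So $g\le7\Delta=7-7(k+2)g$, that is, $g\le1/(k+2+\frac17)$. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

The next proof uses the infinite form of the theorem of \citet{Ramsey30}: if the $r$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $r$-element subsets of one color.

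\begin{proof}[Proof of Theorem~\ref{thm:hardthr}]
Fix a single-sample single-threshold algorithm with ratio $\gamma$, a number $\eta>0$ and an integer $m\ge1$. Consider a subset $\{w_0<\dots<w_{k+1}\}$ of $\{1,M,M^2,\dots\}$. For $0\le j\le k+1$, let $P_j$ be the probability that $\tau\le w_j$ when the sample consists of the other $k+1$ elements in increasing order, followed by $k+1$ zeros. Color the subset by the vector $(\lfloor P_j/\eta\rfloor)_{j}$. Ramsey's theorem gives powers $z_1<z_2<\cdots$ of $M$ and numbers $f_0,\dots,f_{k+1}\in[0,1]$ such that
\begin{equation}\label{eq:ramsey}
f_j\le P_j\le f_j+\eta\qquad(0\le j\le k+1)
\end{equation}
for every $(k+2)$-element subset of $\{z_1,z_2,\dots\}$.

For $1\le i\le k+1$, let $X_i$ be uniform on $\{z_{(i-1)(2m+1)+2l}:1\le l\le m\}$, and let $x_i=z_{i(2m+1)}$. Denote by $X_i^-$ the term of the sequence $(z_l)$ immediately before $X_i$. Neither $x_i$ nor $X_i^-$ lies in any of these supports, and
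\[
X_1^-<X_1<x_1<X_2^-<X_2<x_2<\cdots .
\]

Fix $j\in\{1,\dots,k+1\}$. Append $j$ rare variables with value $x_j$, and then $k+1-j$ zeros. This is a test with target $x_j$. On $Q$, the survivors begin with $X_1,\dots,X_j,x_j$. To earn $x_j$, the algorithm must reject $X_j$ and accept $x_j$, which requires $X_j^-<\tau\le x_j$.

Condition on $Q\cap G$. Exactly $j$ of the samples $Y_1,\dots,Y_{k+1}$ are smaller than $x_j$. The number smaller than $X_j^-$ is $j-1$ if $X_j\le Y_j$, and $j$ otherwise. The first alternative has probability $\pi=(m+1)/(2m)$. Lemma~\ref{lem:test} and \eqref{eq:ramsey} therefore give
\[
g\le f_j+\eta-\big(\pi f_{j-1}+(1-\pi)f_j\big)=\pi(f_j-f_{j-1})+\eta .
\]
Summing over $j$ yields $(k+1)g\le\pi+(k+1)\eta$. Letting $m\to\infty$ and $\eta,\varepsilon\to0$, we obtain $\gamma\le1/(2k+2)$.
\end{proof}

\section{Random deletions}

\citet{CPPZ25} also suggest a model in which the $i$-th largest value disappears with some probability $p_i$. The proof of Theorem~\ref{thm:main} extends to this setting, and the deletions may be correlated with each other.

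\begin{theorem}\label{thm:random}
Let $D$ be a random proper subset of $\{1,\dots,n\}$, independent of $X$ and with known law. Suppose that the values $X_{(m)}$ with $m\in D$ are deleted. Let $K+1$ be the smallest positive integer outside $D$, so that the best survivor is $X_{(K+1)}$, and assume that $\EE(X_{(K+1)})<\infty$. Then there is a threshold set $A$ such that, in any arrival order,
\[
\EE(\ALG_A)\ge\frac{\EE(X_{(K+1)})}{\EE(K)+2}.
\]
\end{theorem}

\begin{proof}
Define $\Psi$, $W$ and $\rho$ using $\varphi(m)=\PP(K+1\le m)$. This function is nondecreasing and vanishes at $0$. Moreover, $\varphi(m)X_{(m)}\le\EE(X_{(K+1)}\mid X)$ is integrable. The proofs of Proposition~\ref{prop:gambler} and of the attainment of $\rho$ use nothing else about $\varphi$, so some $A$ has $W(A)\ge\rho$. If $N_A\ge K+1$, the survivor $X_{(K+1)}$ belongs to $A$. By independence,
\[
\EE(\ALG_A)\ge\EE\big(\one\{N_A\ge K+1\}X_{(N_A)}\big)=W(A)\ge\rho .
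\]
For every threshold set, \eqref{eq:pointwise} holds with $K$ in place of $k$, and the expectation of its left side is $\Psi$ of that set. This gives \eqref{eq:affine} with $\EE(K)$ in place of $k$. Since $1\le\EE(K)+1\le n$, we can choose $\tau$ as before and take $\lambda=\EE(K)+1$. Thus $\EE(X_{(K+1)})\le(\EE(K)+2)\rho$.
\end{proof}

For independent deletions with $p_n=0$, the guarantee is $1/\big(2+\sum_{j=1}^{n-1}p_1\cdots p_j\big)$.

\section{Conclusion and Final Remarks}

The optimal competitive ratio of $k$-RPI is $1/(k+2)$ in both information models, and a deterministic threshold attains it. For $k\ge1$, a gambler who has one sample per distribution can reach this ratio if also given the identities or the distributions, and cannot reach it with the sample alone.

We have not determined the exact single-sample ratio in the NI model. If it is written as $1/(k+c_k)$, our results give $\frac{15}{7}\le c_k\le H_{k+2}+\frac72$ for $k\ge1$, and it is open whether $c_k$ is bounded. It is also open whether some fixed number of samples per distribution suffices for the exact ratio $1/(k+2)$. Finally, our results do not address the questions of \citet{CPPZ25} on identically distributed values.

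\end{document}
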